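\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newtheorem{result}{Result}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cs}{C_{\mathrm{sum}}}
\newcommand{\Cf}{C_{\mathrm{fin}}}

\begin{document}

\title{Largest impartial preference relations on infinite utility streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A social welfare relation that satisfies strong Pareto and is invariant under all relabellings of the generations cannot be complete.
Goodman and Lederman asked whether there is a largest such relation of utilitarian type on real-valued streams, and whether their theory has an egalitarian counterpart.
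We answer both questions.
In the utilitarian case, a largest relation exists if and only if every bounded difference of two streams takes finitely many values.
On $[0,1]^\N$ and $\RR^\N$ there are $2^{2^{\aleph_0}}$ maximal relations, all of them non-constructive.
Under absolute priority to the worse off, a largest relation on $Y^\N$ exists if and only if the utility domain $Y$ embeds in $\omega+1$, and it is then leximin.
When neither additional requirement is imposed, we describe a maximal relation on $[0,1]^\N$ explicitly.

\noindent\emph{Keywords:} \texttt{Leximin,} \texttt{Order type,} \texttt{Pairing function,} \texttt{Permutation invariance,} \texttt{Social welfare relation,} \texttt{Utilitarianism.}

\noindent\emph{Journal of Economic Literature} Classification Numbers: \texttt{C65,} \texttt{D63,} \texttt{D71.}
\end{abstract}

\newpage

\section{Introduction}\label{s1}

A ranking of infinite utility streams is usually asked to respond to the welfare of every generation and to favour none of them.
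The first demand is expressed by the \emph{strong Pareto} axiom (SP).
The second has two readings.

\emph{Anonymity} (AN) declares a stream indifferent to its rearrangements.
It conflicts with SP if all rearrangements are allowed, and so it is normally confined to finite ones.
\emph{Permutation invariance} (PI), also called relative anonymity, asks that the verdict on two streams stay the same when both are rearranged in the same way.
It covers every permutation, so the dates of the generations play no role, and it is compatible with SP.

The price of PI is that some pairs of streams cannot be ranked.
One would like to rank as many as possible.
A relation is \emph{maximal} for a list of axioms if no comparison can be added to it without violating them.
It is \emph{largest} if it contains every relation that satisfies them.
This paper determines when a largest relation exists, for a utilitarian and for an egalitarian list of axioms, and examines whether maximal relations can be described explicitly.

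\subsection{Historical background and recent developments}

\citet{diamond1965} found that SP and AN are incompatible with continuity, and \citet{basu2003} that they are incompatible with real-valued representation.
Complete relations satisfying both axioms exist \citep{svensson1980}.
\citet{fleurbaey2003} conjectured that none can be described explicitly, and \citet{zame2007} and \citet{lauwers2010} confirmed this by deriving a non-measurable set and a non-Ramsey set, respectively.
\citet{dubey2020a} derived a set without the Baire property.
\citet{serafin2024} and \citet{fatalini2026} have since shown that complete equitable relations can exist in the absence of free ultrafilters.
If AN is replaced by strong equity, an explicit complete Paretian relation exists exactly when the utility domain is well-ordered \citep{dubey2026}.

Incomplete relations satisfying PI were studied by \citet{lauwers2004} and by \citet{asheim2010}.
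The latter characterized time-invariant versions of utilitarianism and leximin as the smallest relations satisfying certain axioms.
\citet{askell2018} showed that SP and PI exclude completeness.

\citet{goodman2024} began the study of largest relations.
They proved that the comparison of streams by the unconditional sum of their differences is the largest relation satisfying SP and PI when there are two utility levels.
They also proved that it is largest on the streams with finitely many values, once a utilitarian axiom of \emph{quasi-independence} (QI) is added, and that it is not maximal on $\RR^\N$.
Their concluding section poses three problems.
The first is whether any largest relation satisfying SP, PI and QI exists on $\RR^\N$.
The second is whether an analogous theorem holds with an egalitarian axiom in place of QI.
The third concerns the size of the set of comparable pairs.
To our knowledge these have remained open.

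\subsection{Pairing gainers with losers}

Our approach comes from \citet{dubey2020b}.
They used a \emph{pairing function} to treat infinitely many two-person transfers as a single step.
They showed that such steps can form cycles, and that the order type of the utility domain decides whether they do.
Their pairings serve to state an equity axiom.
We use pairings to find out which comparisons an impartial relation is unable to make.
Consider
\[
\begin{matrix}
x=&\langle&1,&0,&1,&0,&1,&0,&\cdots\rangle\\
y=&\langle&0,&1,&0,&1,&0,&1,&\cdots\rangle\\
x\alpha=&\langle&0,&0,&0,&1,&0,&1,&\cdots\rangle,
\end{matrix}
\]
where $\alpha$ exchanges each odd generation $n$ with $n+3$.
Every loser in the move from $x$ to $y$ is paired with a gainer, and one gainer is left over.
Hence $x\succsim y$ would give the cycle $x\succsim y\succ x\alpha\succsim y\alpha\succ x$.
For two utility levels this is essentially Askell's argument.
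We extend it to richer domains.

Theorem \ref{T1} answers the first problem in the negative, and identifies the convex domains on which a largest relation satisfying SP, PI and QI does exist.
The negative answer itself has a short proof (Example \ref{Ex1}), and one might hope to escape it by selecting a reasonable maximal relation.
Theorem \ref{T2} shows that no explicit selection is possible: every maximal relation yields a finitely additive probability on $\N$ that vanishes on finite sets.
Thus, for utilitarian relations, the obstacle found by Zame and Lauwers remains when completeness is replaced by maximality.

Theorem \ref{T3} answers the second problem.
With an axiom of \emph{absolute priority} (AP) in place of QI, leximin is the largest relation on the finite-valued streams.
On $Y^\N$ a largest relation exists if and only if $Y$ embeds in $\omega+1$, so it is not enough for $Y$ to be well-ordered.
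Theorem \ref{T4} gives a Borel relation on $[0,1]^\N$ that is maximal for SP and PI alone.
Proposition \ref{P1} deals with the third problem.

Section \ref{s2} fixes notation and definitions.
Section \ref{s3} develops the pairing arguments, and section \ref{s4} presents the theorems.
Section \ref{s5} concludes.
Theorem \ref{T1} is proved in the text, and the other results in the appendix.

\section{Preliminaries}\label{s2}

\subsection{Notation}

Let $\N=\{1,2,\dots\}$.
For $x,y\in\RR^\N$, the inequality $x\geq y$ is meant coordinatewise, and $x>y$ means $x\geq y$ and $x\neq y$.
We put $\delta=\langle1,0,0,\cdots\rangle$ and $\one=\langle1,1,\cdots\rangle$, and write $\one_S$ for the indicator of $S\subseteq\N$.
The set of bounded sequences is $\ell^\infty$, with supremum norm $\|\cdot\|$.
The set of sequences that take finitely many values is $F$.
For $q\in\RR$, let
\[
L_q(x)=\{n:x_n\leq q\},\qquad E_q(x)=\{n:x_n=q\}.
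\]
Intervals of real numbers are assumed to have more than one point.

\subsection{Definitions}

\subsubsection{Permutations and pairing functions}

For a permutation $\pi$ of $\N$, the stream $x\pi$ is given by $(x\pi)_n=x_{\pi(n)}$.
A permutation is \emph{finite} if it moves finitely many numbers.
A \emph{pairing} is a permutation $\alpha$ with $\alpha(\alpha(n))=n$ for all $n$.
These are the pairing functions of \citet{dubey2020b}, extended by the identity outside their domains.
In a move from $x$ to $y$, generation $n$ is a \emph{gainer} if $y_n>x_n$ and a \emph{loser} if $y_n<x_n$.

\subsubsection{Order types and non-constructive objects}

A \emph{utility domain} is a non-empty set $Y\subseteq\RR$.
It \emph{embeds in $\omega+1$} if it is order isomorphic to a subset of $\{1-1/n:n\in\N\}\cup\{1\}$.
In that case every element of $Y$ other than a maximum has finitely many predecessors and an immediate successor.
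Otherwise, either $Y$ contains a strictly decreasing sequence, or $Y$ is well-ordered with an initial segment of the form $c_1<c_2<\cdots<a<b$.

We work in ZFC unless stated otherwise.
An object is \emph{non-constructive} if its existence cannot be proved in ZF+DC, that is, with the axiom of choice weakened to dependent choice.
We rely on two known results.

\begin{result}[\citealp{shelah1984}]\label{RE1}
If ZF is consistent, then so is ZF+DC together with the statement that every subset of $\{0,1\}^\N$ has the Baire property.
\end{result}

\begin{result}[{\citealp[Theorem 8.47]{kechris1995}}]\label{RE2}
A subset of $\{0,1\}^\N$ that has the Baire property and is closed under changes of finitely many coordinates is meager or comeager. This is provable in ZF+DC.
\end{result}

\subsubsection{Social welfare relations}

Throughout, $X\subseteq\RR^\N$ is a non-empty set of streams closed under permutations, such as $Y^\N$ or $F$.
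A \emph{social welfare relation} (SWR) is a preorder $\succsim$ on $X$, with strict part $\succ$ and indifference part $\sim$.
The words \emph{largest} and \emph{maximal} refer to inclusion between subsets of $X\times X$, among the SWRs that satisfy the stated axioms.

\subsubsection{Equity and efficiency axioms}

Each axiom applies to all $x,y,z\in X$.

\begin{definition}
(Strong Pareto - SP) If $x>y$, then $x\succ y$.
\end{definition}

\begin{definition}
(Anonymity - AN) If $\sigma$ is a finite permutation, then $x\sigma\sim x$.
\end{definition}

\begin{definition}
(Permutation invariance - PI) For every permutation $\pi$, $x\succsim y$ if and only if $x\pi\succsim y\pi$.
\end{definition}

\begin{definition}
(Quasi-independence - QI, for convex $X$) If $x\succsim y$ and $\lambda\in[0,1]$, then $\lambda x+(1-\lambda)z\succsim\lambda y+(1-\lambda)z$.
\end{definition}

\begin{definition}
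(Generalized equity - GE) If $x\neq y$, and the generations on which they differ can be split into pairs $\{i,j\}$ with $x_i<y_i<y_j<x_j$, then $y\succ x$.
\end{definition}

\begin{definition}
(Absolute priority - AP) If $x_i<y_i$ for some $i$, and every $j\neq i$ satisfies either $y_j=x_j$ or $y_i\leq y_j<x_j$, then $y\succ x$.
\end{definition}

GE is due to \citet{dubey2020b}.
With a single pair it reduces to strong equity, the strict form of the axiom of \citet{hammond1976}.
AP lets one gainer prevail over any number of losers, provided none of them ends up below the gainer.
It is a strict, date-free relative of Hammond equity for the future \citep{asheim2007} and of the non-aggregation principles of \citet{fleurbaey2010}.

\begin{remark}\label{R1}
Suppose a list of axioms includes SP, and two SWRs satisfying the list give $x\succsim_1y$ and $y\succsim_2x'$ with $x'>x$.
Then there is no largest SWR for the list, since it would give $x\succsim x'$.
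\end{remark}

\section{Pairings and head-count relations}\label{s3}

The cycle described in the introduction has the following general form.

\begin{lemma}\label{L1}
Let $\succsim$ be an SWR satisfying PI.
If $y\succ x\sigma\alpha$ for some finite permutation $\sigma$ and some pairing $\alpha$, then $x\succsim y$ fails.
\end{lemma}

A first consequence is a quantitative form of the incomparability described by \citet{askell2018}.
It needs no measurability assumption on the relation.

\begin{proposition}\label{P1}
Let all coordinates of $x$ and $y$ be drawn independently from one non-degenerate distribution on $\RR$.
With probability one, no SWR satisfying SP and PI compares $x$ and $y$.
\end{proposition}

In particular the comparable pairs of the Goodman--Lederman relation on $F$ form a null set.
They are nevertheless dense in the product topology, because they include all pairs that differ in finitely many coordinates.

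\subsection{Head-count relations}

For $A,B\subseteq\N$, write $A\sqsubseteq B$ if $A\setminus B$ is finite and $|A\setminus B|\leq|B\setminus A|$.
Equivalently, some finite permutation maps $A$ into $B$.
Hence $\sqsubseteq$ is a preorder, the counting preorder of \citet{goodman2024}.
We denote its strict part by $\sqsubset$ and its indifference part by $\approx$.
Thus $A\approx B$ means $|A\setminus B|=|B\setminus A|<\infty$, and $A\subsetneq B$ implies $A\sqsubset B$.

\begin{definition}
Let $(q_k)$ be a list of real numbers with a well-ordered index set.
Its \emph{head-count relation} puts $x\succsim y$ if either $L_{q_k}(x)\approx L_{q_k}(y)$ for all $k$, or $L_{q_k}(x)\sqsubset L_{q_k}(y)$ at the first $k$ for which $\approx$ fails.
\end{definition}

A lexicographic combination of preorders is a preorder, so this is an SWR.
It satisfies PI and AN.
The next lemma supplies the pairing needed in Lemma \ref{L1}, provided only finitely many thresholds precede the decisive one.

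\begin{lemma}\label{L2}
Let $q_1,\dots,q_k\in\RR$.
Suppose that $L_{q_j}(x)\approx L_{q_j}(y)$ for $j<k$, and that $L_{q_k}(x)\sqsubseteq L_{q_k}(y)$ fails.
Then there are a finite permutation $\sigma$ and a pairing $\alpha$ such that $z=x\sigma\alpha$ satisfies
\[
L_{q_j}(z)=L_{q_j}(y)\ \text{ for } j<k,\qquad L_{q_k}(z)\supsetneq L_{q_k}(y).
\]
If $L_{q_k}(x)\setminus L_{q_k}(y)$ is infinite, then $L_{q_k}(z)\setminus L_{q_k}(y)$ can be made infinite.
\end{lemma}

When $Y$ is well-ordered, \emph{leximin} $\succsim_L$ on $Y^\N$ is the head-count relation of the increasing list of all elements of $Y$.
We write $\succsim_E$ for the variant that uses the sets $E_q$ in place of $L_q$.
Both relations satisfy SP, GE and AP.
To see this, take an improvement of any of the three kinds, and let $a$ be the lowest starting level of a gainer.
Every generation that moves starts at or above $a$ and ends above $a$.
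So $L_q$ and $E_q$ are unchanged for $q<a$, while $L_a$ and $E_a$ shrink strictly.

For $x,y\in F$ we define $x\succsim_Ly$ by means of any finite $Y$ containing their values.
The choice of $Y$ is immaterial, and the resulting SWR on $F$ satisfies the same axioms.

\subsection{Two examples without a largest relation}

\begin{example}\label{Ex1}
There is no largest SWR satisfying SP, PI and QI on $[0,1]^\N$ or on $\RR^\N$.
Let $\Cs$ consist of the sequences $d$ whose negative entries are summable and whose sum lies in $[0,\infty]$.
Let $\Cf$ consist of the sequences $d$ that have finitely many negative entries, and either infinitely many positive entries or a non-negative sum.
Each set is closed under addition, non-negative multiples and permutations, contains every $d\geq0$, and contains no $d<0$.
Hence each defines an SWR satisfying the three axioms, by requiring $x-y$ to belong to it.
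We call the first one the \emph{sum relation}.
Take
\[
x=\langle\tfrac12,0,0,\cdots\rangle,\qquad y=\langle0,\tfrac14,\tfrac18,\tfrac1{16},\cdots\rangle,\qquad x'=\langle1,0,0,\cdots\rangle.
\]
Then $x-y\in\Cs$ and $y-x'\in\Cf$, so Remark \ref{R1} applies.
\end{example}

\begin{example}\label{Ex2}
There is no largest SWR satisfying SP, PI and GE on $F$.
Define $\succsim_\infty$ as follows.
Streams that differ in finitely many coordinates are ranked by leximin.
For other pairs, let $q$ be the least level at which $L_q(x)$ and $L_q(y)$ have infinite symmetric difference, and put $x\succsim_\infty y$ if $L_q(x)\setminus L_q(y)$ is finite.
For each finite $Y$ this is a lexicographic combination of preorders on $Y^\N$.
So it is an SWR, and it satisfies SP and PI.

For finitely many transfers, GE is inherited from leximin.
For infinitely many, let $a$ be the least level from which infinitely many gainers start.
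Finitely many gainers start below $a$.
A loser who ends at or below $a$ is paired with one of these, so there are finitely many such losers.
Thus $L_q$ changes finitely for $q<a$, while $L_a$ loses infinitely many members and acquires finitely many.
This proves GE.
Now take
\[
x=\langle0,3,3,\cdots\rangle,\qquad y=\langle1,2,2,\cdots\rangle,\qquad x'=\langle\tfrac12,3,3,\cdots\rangle.
\]
Then $x\succ_\infty y$ and $y\succ_Lx'$, so Remark \ref{R1} applies.
The same two relations exclude a largest SWR if GE is weakened to strong equity or Hammond equity.
\end{example}

Example \ref{Ex2} explains our use of AP.
Axioms that match gainers and losers one to one leave the conflict between one gainer and infinitely many losers undecided.

\section{Largest and maximal social welfare relations}\label{s4}

We take up the first two problems of \citet{goodman2024} in the following general form.

\begin{question}\label{Q1}
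On which convex sets of streams is there a largest SWR satisfying SP, PI and QI?
Can a maximal one be described on $[0,1]^\N$ or $\RR^\N$?
\end{question}

\begin{question}\label{Q2}
Is there a largest SWR on $F$ when an egalitarian axiom replaces QI?
If so, to which utility domains does the result extend?
\end{question}

Question \ref{Q1} can be restated in terms of cones.
For convex $X$, the set $V=\{\lambda(x-y):\lambda\geq0,\ x,y\in X\}$ is a linear space closed under permutations.
A \emph{Paretian cone} is a set $C\subseteq V$ that is closed under addition, non-negative multiples and permutations, contains every $d\in V$ with $d\geq0$, and contains no $d<0$.
We write $x\succsim_Cy$ if $x-y\in C$.

\begin{lemma}\label{L3}
Let $X$ be convex.
The largest (respectively, maximal) SWRs satisfying SP, PI and QI are exactly the relations $\succsim_C$ with $C$ a largest (respectively, maximal) Paretian cone.
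\end{lemma}

\subsection{Largest relations satisfying quasi-independence}

\begin{theorem}\label{T1}
Let $X$ be convex and contain $\{a,b\}^\N$ for some $a<b$.
The following are equivalent:
\begin{enumerate}[(i)]
\item There is a largest SWR on $X$ satisfying SP, PI and QI.
\item For all $x,y\in X$, if $x-y$ is bounded then it takes finitely many values.
\end{enumerate}
The largest SWR then puts $x\succsim y$ exactly when $x-y$ either belongs to $\Cs$, or is bounded below and unbounded above.
\end{theorem}

\begin{proof}
We use Lemma \ref{L3}.

$(ii)\Rightarrow(i)$.
Let $C^*$ consist of the $d\in V$ that lie in $\Cs$ or are bounded below and unbounded above.
Members of $\Cs$ are bounded below, so $C^*$ is a Paretian cone.
Let $C$ be any Paretian cone and let $d\in C$.
We show that $d\in C^*$.

Suppose $d$ is unbounded below.
Repeatedly pair the first unpaired $n$ with the first unpaired $m$ such that $d_m<-|d_n|$.
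The resulting pairing $\alpha$ gives $d+d\alpha<0$, which is impossible in $C$.
So $d$ is bounded below, and we are done unless $d$ is bounded.
In that case $d$ takes finitely many values, by (ii).

Suppose some value $-\varepsilon<0$ occurs infinitely often.
Choose $m\geq2$ with $(m-1)\varepsilon>\sup_n d_n$.
Partition $\N$ into blocks of size $m$, by repeatedly joining the first unused index to $m-1$ further unused indices at which $d=-\varepsilon$.
Each block has a negative sum.
If $\rho$ permutes every block cyclically, then $\sum_{j=0}^{m-1}d\rho^j<0$, which is again impossible.

Thus $d$ has finitely many negative entries.
If its sum were negative, its support would be finite, and adding up its cyclic shifts on the support would give a member of $C$ that is $<0$.
Hence $d\in\Cs$.

$(i)\Rightarrow(ii)$.
Suppose $d\in V$ is bounded and takes infinitely many values.
Replacing $d$ by $-d$ if necessary, choose indices $n_1,n_2,\dots$ with $d_{n_1}>d_{n_2}>\cdots$, leaving infinitely many indices unused.
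Let $\alpha$ pair $n_{2k-1}$ with $n_{2k}$ for each $k$, and put $e=d-d\alpha\in V$.
Then $e$ vanishes on the unused indices, and its entries $e_{n_{2k-1}}$ are positive and tend to $0$.
So there are distinct indices $m_k$, $k\in\mathbb Z$, such that $e_{m_k}=0$ for $k<0$ and $e_{m_0}>e_{m_1}>\cdots\to0$.

Let $\pi$ send $m_k$ to $m_{k+1}$ and fix all other indices.%
\footnote{This shift is the composition of the pairings $m_k\leftrightarrow m_{-k}$ and $m_k\leftrightarrow m_{1-k}$. Two such interlocking pairings produce the cycle in \citet[Example 1]{dubey2020b}.}
Put $f=e-e\pi\in V$.
Its non-zero entries are $-e_{m_0}$ at $m_{-1}$, and $e_{m_k}-e_{m_{k+1}}>0$ at $m_k$ for $k\geq0$.
Hence $f$ is absolutely summable with sum $0$, and $-f\in\Cs\cap V$.
The hypothesis on $X$ gives $\delta\in V$, so $f-\delta\in\Cf\cap V$.
Both $\Cs\cap V$ and $\Cf\cap V$ are Paretian cones.
A largest one would contain $-f+(f-\delta)=-\delta$, a contradiction.
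\end{proof}

For $X=F$ we recover \citet[Theorem 1]{goodman2024}.
Theorem \ref{T1} also shows that their domain cannot be enlarged within the bounded streams: if $X$ is convex and $F\subsetneq X\subseteq\ell^\infty$, there is no largest relation.

\subsection{Maximal relations satisfying quasi-independence}

The cone $\Cf$ can prefer a smaller finite total to a larger one, and it is natural to exclude it by admitting only relations that contain the sum relation.
The next theorem shows that this does not help.
A \emph{diffuse probability} is a finitely additive probability defined on all subsets of $\N$ and vanishing on finite sets.

\begin{theorem}\label{T2}
Let $Y$ be an interval, and consider the SWRs on $Y^\N$ satisfying SP, PI and QI.
\begin{enumerate}[(i)]
\item In ZF+DC, every maximal SWR determines a diffuse probability, and hence a set without the Baire property.
No maximal SWR is Borel.
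\item In ZFC, every diffuse probability is determined in this way by a maximal SWR that contains the sum relation.
\end{enumerate}
Consequently there are exactly $2^{2^{\aleph_0}}$ maximal SWRs, and there is no largest SWR even among those containing the sum relation.
If ZF is consistent, the existence of a maximal SWR cannot be proved in ZF+DC.
\end{theorem}

\begin{remark}\label{R2}
The arguments of \citet{zame2007} and \citet{lauwers2010} use completeness, whereas by Proposition \ref{P1} the relations here compare almost no pairs.
We isolate a family of differences, made of ever smaller gains or losses for ever larger groups, on which maximality forces completeness up to an arbitrarily small error.
The functional we obtain is modelled on the singular traces of \citet{dixmier1966}.
Averaging over rearrangements is also a standard device in the theory of symmetric sequence spaces; see \citet{kalton2008}.
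No result from that theory is needed in the proof.
\end{remark}

\subsection{Largest relations satisfying absolute priority}

We turn to Question \ref{Q2}.

\begin{theorem}\label{T3}
For every utility domain $Y$ there is an SWR on $Y^\N$ satisfying SP, PI and AP.
The following are equivalent:
\begin{enumerate}[(i)]
\item There is a largest such SWR.
\item $Y$ is well-ordered and leximin is the largest such SWR.
\item $Y$ embeds in $\omega+1$.
\end{enumerate}
Moreover, leximin is the largest SWR on $F$ satisfying SP, PI and AP.
\end{theorem}

\begin{remark}\label{R3}
In \citet{dubey2020b}, GE is consistent with monotonicity exactly on the well-ordered domains.
The boundary in Theorem \ref{T3} comes earlier.
In a finite population it makes no difference whether leximin counts the people \emph{at} each level or those \emph{at or below} it.
With infinitely many generations, the two versions $\succsim_E$ and $\succsim_L$ become incompatible as soon as $Y$ has two levels above an increasing sequence.
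\end{remark}

\subsection{Strong Pareto and permutation invariance alone}

Fix an enumeration $q_1,q_2,\dots$ of the rational numbers, and let $\succsim_H$ be its head-count relation.
This is a Borel relation on $\RR^\N$, and it ranks any two streams that differ in finitely many coordinates.%
\footnote{\citet{dubey2026} also compare threshold sets lexicographically. They order the generations by date within each threshold, which gives completeness at the expense of AN and PI.}

\begin{theorem}\label{T4}
Let $Y$ be a utility domain, and consider the SWRs on $Y^\N$ satisfying SP and PI.
\begin{enumerate}[(i)]
\item There is a largest one if and only if $|Y|\leq2$.
\item The relation $\succsim_H$ is one of them, and none that contains it compares a pair that $\succsim_H$ leaves uncompared.
\item If $Y$ is an interval, then $\succsim_H$ is maximal.
\end{enumerate}
\end{theorem}

So maximality can be achieved explicitly, together with SP, PI and AN, on $[0,1]^\N$.
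The non-constructiveness in Theorem \ref{T2} depends on QI.

\section{Conclusions}\label{s5}

We have determined when a largest impartial Paretian relation exists under a utilitarian axiom, under an egalitarian axiom, and under neither.
In the first case the answer depends on the values that bounded differences can take.
In the second it depends on the order type of the utility domain, and in the third on its cardinality.
Table \ref{Ta1} collects the results.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|c|c|l}
\hline\hline
Added axiom&Streams&Largest&Explicit maximal&Result\\
\hline\hline
QI&bounded differences in $F$&Yes&Yes&Theorem \ref{T1}\\\hline
QI&$Y^\N$, $Y$ an interval&No&No&Theorems \ref{T1}, \ref{T2}\\\hline
AP&$F$&Yes&Yes&Theorem \ref{T3}\\\hline
AP&$Y^\N$, $Y$ embeds in $\omega+1$&Yes&Yes&Theorem \ref{T3}\\\hline
AP&$Y^\N$, all other $Y$&No&Open&Theorem \ref{T3}\\\hline
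--&$Y^\N$, $Y$ an interval&No&Yes&Theorem \ref{T4}\\\hline
\end{tabular}
\caption{Largest and maximal SWRs satisfying SP and PI}\label{Ta1}
\end{table}

Two questions are left for further work.
We do not know whether a maximal SWR satisfying SP, PI and AP on $[0,1]^\N$ can be described explicitly.
Nor do we know whether, in ZF+DC, a diffuse probability suffices to produce a maximal SWR satisfying SP, PI and QI.

\section{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{L1}}]
Put $\pi=\sigma\alpha$.
Let $A$ be a finite set, closed under $\alpha$, that contains every number moved by $\sigma$.
Then $\pi$ permutes $A$ and agrees with $\alpha$ outside $A$, so $\pi^m$ is the identity for some $m\geq1$.
If $x\succsim y$, then $x\succ x\pi$, and PI gives $x\succ x\pi\succ\cdots\succ x\pi^m=x$, a contradiction.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L2}}]
The conditions $u\leq q_j$, $j<k$, divide $\RR$ into finitely many convex cells.
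The set $A$ of those $n$ for which $x_n$ and $y_n$ lie in different cells is finite.
For $j<k$, the sets $L_{q_j}(x)$ and $L_{q_j}(y)$ agree outside $A$ and are $\approx$-equivalent, so they have equally many members in $A$.
Hence each cell contains $x_n$ for as many $n\in A$ as it contains $y_n$.
Choose a permutation $\sigma$ of $A$ such that $(x\sigma)_n$ and $y_n$ lie in the same cell for all $n$.
Put
\[
P=L_{q_k}(x\sigma)\setminus L_{q_k}(y),\qquad Q=L_{q_k}(y)\setminus L_{q_k}(x\sigma).
\]
Since $L_{q_k}(x\sigma)\approx L_{q_k}(x)$, the hypothesis says that $P$ is infinite or $|P|>|Q|$.
In either case there is an injection of $Q$ into $P$ that misses a non-empty set $R\subseteq P$.
If $P$ is infinite, $R$ can be taken infinite.

Let $\alpha$ pair each member of $Q$ with its image, and put $z=x\sigma\alpha$.
For $n\in P\cup Q$, the common cell of $(x\sigma)_n$ and $y_n$ has points on both sides of $q_k$, so it is the cell of $q_k$.
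Thus $\alpha$ exchanges values only within one cell, and $L_{q_j}(z)=L_{q_j}(y)$ for $j<k$.
Finally, $L_{q_k}(z)=\alpha(L_{q_k}(x\sigma))=L_{q_k}(y)\cup R$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{L3}}]
If $C$ is a Paretian cone, then $\succsim_C$ is an SWR satisfying SP, PI and QI.
Every member of $V$ is a non-negative multiple of a difference of streams, so $C\subseteq C'$ if and only if $\succsim_C$ is contained in $\succsim_{C'}$.
It therefore suffices to show that every SWR $\succsim$ satisfying the axioms is contained in some $\succsim_C$.

Put $C=\{\lambda(x-y):\lambda\geq0,\ x\succsim y\}$.
If $x\succsim y$, $x'\succsim y'$ and $\theta\in[0,1]$, two applications of QI give
\[
\theta x+(1-\theta)x'\succsim\theta y+(1-\theta)x'\succsim\theta y+(1-\theta)y'.
\]
So $C$ is closed under addition.
It is closed under permutations by PI.
By SP it contains every $d\in V$ with $d\geq0$, and no $d<0$.
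\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P1}}]
Let $\nu$ be the distribution.
Almost surely $y_i>x_i$ for some $i$, and $\nu((-\infty,y_n])>0$ and $\nu([x_n,\infty))>0$ for all $n$.
By independence and the Borel--Cantelli lemma, almost surely each $n$ has infinitely many partners $m$ with $x_m\leq y_n$ and $x_n\leq y_m$.
Leave $i$ fixed, and repeatedly pair the first remaining $n$ with its first remaining partner $m\neq n$.
The resulting pairing satisfies $y>x\alpha$.
By SP and Lemma \ref{L1}, $x\succsim y$ fails.
By symmetry, so does $y\succsim x$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Since $Y$ is an interval, $V$ contains $\ell^\infty$.
By Lemma \ref{L3} we may work with Paretian cones.

For $t\in\ell^\infty$ and $k\in\N$, a \emph{$k$-profile of $t$} is a sequence that equals $t_n/(k\,n!)$ on $B_n$, where $(B_n)$ is a partition of $\N$ with $|B_n|=k(n!)^2$.
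A \emph{profile} is a $k$-profile for some $k$.
Profiles are bounded, and any two $k$-profiles of $t$ differ by a permutation.
If $d$ is a profile of $t$, then $\lambda d\pi$ is a profile of $\lambda t$, for every real $\lambda$ and every permutation $\pi$.

\medskip\noindent\emph{Step 1: regrouping a sum of profiles.}
Let $d^i$ be a $k_i$-profile of $t^i$ with blocks $B^i_n$, for $i=1,\dots,m$.
Put $g=\sum_id^i$, $t=\sum_it^i$, $k=\sum_ik_i$ and $K=\sum_i\|t^i\|$.
We claim that there is a partition $(D_n)$ of $\N$ such that
\begin{equation}\label{e1}
|D_n|=k(n!)^2,\qquad |g_r|\leq\frac K{n!}\ \text{ for } r\in D_n,\qquad \sum_{r\in D_n}g_r=(t_n+o(1))\,n!.
\end{equation}
Let $D_n$ consist of the members of $\bigcup_iB^i_n$ that are not in an earlier $D_j$, filled up to size $k(n!)^2$ with the least unused numbers.
Then $D_1\cup\dots\cup D_n$ contains every $B^i_j$ with $j\leq n$.
So the $D_n$ partition $\N$, and $D_n$ misses $B^i_j$ for $j<n$, which gives the bound on $g$.
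Further, $D_n$ contains all of $B^i_n$ except at most $k\sum_{j<n}(j!)^2\leq k(n!)^2/n$ points.
On $D_n\setminus B^i_n$ we have $|d^i_r|\leq\|t^i\|/(n+1)!$.
Hence
\[
\Big|\sum_{r\in D_n}d^i_r-t^i_n\,n!\Big|\leq\frac{2k\|t^i\|\,n!}{n},
\]
and summing over $i$ proves \eqref{e1}.

\medskip
In Steps 2 to 5, $C$ is a maximal Paretian cone and
\[
T=\{t\in\ell^\infty:\text{some profile of $t$ belongs to $C$}\}.
\]

\noindent\emph{Step 2: two consequences of maximality.}
Let $d\in V\setminus C$.
The cone generated by $C$ and the permutations of $d$ is not Paretian.
So there are $c\in C$, permutations $\pi_1,\dots,\pi_m$ and weights $\lambda_i>0$ with sum $1$ such that
\begin{equation}\label{e2}
c+\sum_i\lambda_i\,d\pi_i<0.
\end{equation}
In particular $-\sum_i\lambda_id\pi_i$ dominates $c$, and so belongs to $C$.

Next we show:
\begin{equation}\label{e3}
\text{if $d\in V$ has finitely many negative entries and sum $+\infty$, then $d\in C$.}
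\end{equation}
Such a $d$ dominates a finitely supported $f$ with non-negative sum, so it suffices to show that $f\in C$.
If not, \eqref{e2} holds with $f$ in place of $d$.
Average this inequality over all permutations of a finite set containing the supports of the $f\pi_i$.
We obtain $\bar c+\bar f<0$ with $\bar c\in C$ and $\bar f\geq0$.
Then $\bar c<0$, a contradiction.

\medskip\noindent\emph{Step 3: if $g$ and $t$ are as in Step 1 and $g\in C$, then $t+\varepsilon\one\in T$ for every $\varepsilon>0$.}
Choose $J\in\N$ with $2K/J\leq\varepsilon/(4k)$.
For $n\geq J$, the number $J$ divides $|D_n|$.
List $D_n$ in non-decreasing order of $g$, and cut the list into $J$ consecutive groups of equal size.
Let $\rho$ send each group onto the next one, cyclically, in every such $D_n$, and let it fix the remaining numbers.
Then
\[
g'=\frac1J\sum_{j=0}^{J-1}g\rho^j\in C.
\]
For $n\geq J$, each entry of $g'$ on $D_n$ is an average of one value of $g$ from each group.
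The oscillations of $g$ on the groups add up to at most $2K/n!$.
So this entry differs from the mean of $g$ on $D_n$ by at most $2K/(J\,n!)$.
By \eqref{e1} the mean is $(t_n+o(1))/(k\,n!)$.
Hence, for all large $n$,
\[
g'_r\leq\frac{t_n+\varepsilon/2}{k\,n!}\qquad\text{for } r\in D_n.
\]
Let $e$ be the $k$-profile of $t+\varepsilon\one$ with blocks $D_n$.
For large $n$, the difference $e-g'$ is positive on $D_n$ and its sum there is at least $\varepsilon\,n!/2$.
By \eqref{e3}, $e-g'\in C$, and so $e\in C$.

\medskip\noindent\emph{Step 4: the diffuse probability.}
The set $T$ has the following properties, where $\varepsilon>0$ is arbitrary.
\begin{enumerate}[(a)]
\item If $\liminf t_n>0$, then $t\in T$. This follows from \eqref{e3}.
\item If $\limsup t_n<0$, then $t\notin T$. Indeed, for a profile $d$ of $t$, \eqref{e3} gives $-d-\delta\in C$, so $d\in C$ would give $-\delta\in C$.
\item If $t,t'\in T$, then $t+t'+\varepsilon\one\in T$. Apply Step 3 to the sum of two profiles that lie in $C$.
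\item If $t\notin T$, then $-t+\varepsilon\one\in T$. Indeed, a profile $d$ of $t$ is not in $C$, so Step 2 gives $\sum_i(-\lambda_id\pi_i)\in C$. The summands are profiles of the sequences $-\lambda_it$, whose sum is $-t$, and Step 3 applies.
\end{enumerate}
Define
\[
p(t)=\sup\{s\in\RR:t-s\one\in T\},\qquad \mu(S)=p(\one_S).
\]
By (a) and (b), $\liminf t_n\leq p(t)\leq\limsup t_n$.
By (c), $p(t+t')\geq p(t)+p(t')$, and in particular $p(t)+p(-t)\leq p(0)=0$.
If $s>p(t)$, then (d) applied to $t-s\one$ gives $p(-t)\geq-s$.
Therefore $p(-t)=-p(t)$.
Superadditivity applied to $-t$ and $-t'$ now shows that $p$ is additive.
So $\mu$ is a diffuse probability.

\medskip\noindent\emph{Step 5: the Baire property.}
We recall the classical argument; see \citet{pincus1974}.
Suppose that the sets $\{S:\mu(S)>s\}$, $s$ rational, all have the Baire property.
They are closed under finite changes, so by Result \ref{RE2}, $\mu$ equals a constant $\gamma$ on a comeager set.
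Complementation is a homeomorphism, so $2\gamma=1$.
The three maps that send an element of $\{0,1,2\}^\N$ to its level sets are continuous and open, so preimages of comeager sets under them are comeager.
Hence some partition of $\N$ into three sets gives $3\gamma=1$, a contradiction.
Steps 1 to 5 use no choice beyond DC.

Suppose $\succsim_C$ were Borel, and let $a$ be an interior point of $Y$.
A bounded $d$ belongs to $C$ exactly when $a\one+d/j\succsim_Ca\one$ for some $j\in\N$ with $a\one+d/j\in Y^\N$.
In the definition of $T$ we may fix one partition for each $k$.
Since $T$ is closed upwards, we may also restrict $s$ to the rationals in the definition of $p$.
So $\mu$ would be a Borel function, which we have just excluded.
This proves (i).

\medskip\noindent\emph{Step 6: every diffuse probability occurs.}
Let $\mu_0$ be a diffuse probability.
Let $C_0$ consist of all sums $c+d^1+\dots+d^m$, where $m\geq0$, $c\in\Cs\cap V$, and $d^i$ is a profile of some $t^i$ with $\int t^i\,d\mu_0>0$.
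This set is closed under addition, non-negative multiples and permutations, and it contains $\Cs\cap V$.
If $m\geq1$, then $t=\sum_it^i$ has positive integral, so $\limsup t_n>0$.
By \eqref{e1}, the sums of $d^1+\dots+d^m$ over finite sets are unbounded above, while those of $c$ are bounded below.
Thus no member of $C_0$ is $<0$, and $C_0$ is Paretian.

By Zorn's lemma, $C_0$ lies in a maximal Paretian cone.
The functional $p$ of this cone satisfies $p(t)\geq\int t\,d\mu_0$ for all $t$.
Applying this to $-t$ gives equality, which proves (ii).

\medskip
Each of the $2^{2^{\aleph_0}}$ free ultrafilters on $\N$ \citep[Theorem 7.6]{jech2003} gives a different diffuse probability, and there are only $2^{2^{\aleph_0}}$ relations on $Y^\N$.
This gives the count.
A largest SWR among those containing the sum relation would contain two distinct maximal SWRs, which is impossible.
The last assertion follows from (i) and Result \ref{RE1}.
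\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
We first prove existence.
Call a move from $u$ to $v$ a \emph{Pareto step} if $v>u$, and a \emph{priority step} if it satisfies the hypothesis of AP.
The \emph{base} of a priority step is the starting level of its gainer.
A Pareto step adds no member to any $L_q$.
A priority step with base $a$ adds no member to $L_q$ for $q\leq a$, and it removes a member from $L_a$.

There is no finite cycle of such steps.
This is clear if all are Pareto steps.
Otherwise let $a$ be the least base in the cycle.
Then $L_a$ never grows and at some point shrinks.
So the reflexive and transitive closure of the steps is a partial order, and it satisfies SP, PI and AP.

\medskip
$(ii)\Rightarrow(i)$ is immediate.

\medskip
$(iii)\Rightarrow(ii)$.
We saw in section \ref{s3} that leximin satisfies the axioms.
Let $\succsim$ also satisfy them, and suppose that $x\succsim_Ly$ fails.
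Let $a$ be the first element of $Y$ with $L_a(x)\not\approx L_a(y)$.
Then $L_a(x)\sqsubseteq L_a(y)$ fails.
The level $a$ is not a maximum of $Y$, since both sets would then equal $\N$.
So $a$ has finitely many predecessors and an immediate successor $b$.

Apply Lemma \ref{L2} to the increasing list of the levels up to $a$, obtaining $z=x\sigma\alpha$.
Then $z_j=y_j$ whenever $y_j\leq a$, and there is $i$ with $z_i=a<y_i$.
Define
\[
u_i=b,\qquad u_j=\min\{z_j,y_j\}\ \text{ for } j\neq i.
\]
If $j\neq i$ and $u_j\neq z_j$, then $u_j=y_j<z_j$.
This forces $y_j>a$, so $u_j\geq b=u_i$.
Hence $u\succ z$ by AP.
Since $y\geq u$, we get $y\succ z$, and Lemma \ref{L1} shows that $x\succsim y$ fails.

\medskip
$(i)\Rightarrow(iii)$.
Suppose $Y$ does not embed in $\omega+1$.
There are two cases.

\emph{Case 1: $Y$ is well-ordered.}
Let $c_1<c_2<\cdots<a<b$ be an initial segment of $Y$, and put
\[
\begin{matrix}
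x=&\langle&a,&c_1,&b,&c_2,&b,&c_3,&\cdots\rangle\\
x'=&\langle&b,&c_1,&b,&c_2,&b,&c_3,&\cdots\rangle\\
y=&\langle&c_1,&c_2,&c_3,&c_4,&c_5,&c_6,&\cdots\rangle.
\end{matrix}
\]
Each stream takes each value $c_n$ exactly once, so all comparisons at the levels $c_n$ are ties.
Since $L_a(x)\subsetneq\N=L_a(y)$, we have $x\succ_Ly$.
Since $E_a(y)=E_a(x')=\emptyset$ and $E_b(y)=\emptyset\subsetneq E_b(x')$, we have $y\succ_Ex'$.
By Remark \ref{R1} there is no largest SWR.

\emph{Case 2: $Y$ contains a sequence $c_1>c_2>\cdots$.}
Let $u$ and $v$ be streams with values among the $c_n$, such that $L_{c_n}(v)\subsetneq L_{c_n}(u)$ for infinitely many $n$.
We claim that some SWR satisfying the axioms gives $v\succ u$.
To the Pareto and priority steps, add the \emph{special steps} from $u\pi$ to $v\pi$, for all permutations $\pi$.
It suffices to show that no finite cycle contains a special step.

Suppose one does.
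Let $a$ be the least base of a priority step in the cycle, with $a=+\infty$ if there is none.
If $a<c_n$ for all $n$, then $L_a$ is empty before and after each special step.
So $L_a$ never grows and shrinks at a priority step, a contradiction.
Otherwise $c_n\leq a$ for all large $n$.
Choose such an $n$ with $L_{c_n}(v)\subsetneq L_{c_n}(u)$.
Then $L_{c_n}$ never grows and shrinks at each special step, again a contradiction.
This proves the claim.

Now define $x$ and $y$ by
\[
(x_k,y_k)=\begin{cases}(c_{2k},\,c_{2k-1})&\text{if $k$ is odd,}\\(c_{2k-1},\,c_{2k})&\text{if $k$ is even,}\end{cases}
\]
and let $x'$ be $x$ with its first coordinate raised to $c_1$.
The sets $L_{c_{2k}}(x)$ and $L_{c_{2k}}(y)$ differ only in generation $k$.
Thus $L_{c_{2k}}(x)\subsetneq L_{c_{2k}}(y)$ for even $k$, and $L_{c_{2k}}(y)\subsetneq L_{c_{2k}}(x')$ for odd $k\geq3$.
By the claim, one SWR satisfying the axioms gives $x\succ y$ and another gives $y\succ x'$.
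By Remark \ref{R1} there is no largest SWR.

\medskip
Finally, let $\succsim$ satisfy the axioms on $F$, and let $x\succsim y$.
Restrict $\succsim$ to $Y^\N$ for a finite $Y$ containing the values of $x$ and $y$.
By (ii), $x\succsim_Ly$.
So leximin is largest on $F$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
If $x>y$, then $L_q(x)\subseteq L_q(y)$ for all rational $q$, with strict inclusion for some $q$.
So $\succsim_H$ satisfies SP, whichever enumeration of the rationals is used.
It satisfies PI because it is a head-count relation.

(i) If $|Y|\leq2$, a priority step has no losers, so SP implies AP and Theorem \ref{T3} applies.
This case is \citet[Proposition 2]{goodman2024}.
If $a<b<c$ lie in $Y$, put
\[
x=\langle a,c,b,b,\cdots\rangle,\qquad y=\langle b,b,b,b,\cdots\rangle,\qquad x'=\langle a,c,c,b,b,\cdots\rangle.
\]
An enumeration with $b<q_1<c$ gives $x\succ y$, and one with $a<q_1<b$ gives $y\succ x'$.
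Remark \ref{R1} applies.

For (ii) and (iii), let $\succsim$ satisfy SP and PI and contain $\succsim_H$, and suppose that $x\succsim_Hy$ fails.
Let $k$ be the first index with $L_{q_k}(x)\not\approx L_{q_k}(y)$.
Take $z=x\sigma\alpha$ from Lemma \ref{L2}, and pick $i$ with $z_i\leq q_k<y_i$.
By Lemma \ref{L1}, $x\succsim y$ fails as soon as $y\succ z$.

(ii) If $\succsim_H$ does not compare $x$ and $y$, then both differences of $L_{q_k}(x)$ and $L_{q_k}(y)$ are infinite.
So we may take $L_{q_k}(z)\setminus L_{q_k}(y)$ infinite.
Let $z'$ be $z$ with its $i$th coordinate raised to $y_i$.
Then $L_{q_j}(z')=L_{q_j}(y)$ for $j<k$, and $L_{q_k}(z')\supsetneq L_{q_k}(y)$.
Thus $y\succsim_Hz'>z$, and so $y\succ z$.
Hence $x\succsim y$ fails, and by symmetry so does $y\succsim x$.

(iii) If $Y$ is an interval, it contains $[z_i,y_i]$.
Obtain $y'$ from $y$ by lowering $y_i$ slightly, keeping it above every $q_j<y_i$ with $j\leq k$.
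Then $L_{q_j}(y')=L_{q_j}(y)$ for $j\leq k$.
Thus $y>y'\succsim_Hz$, and so $y\succ z$.
Hence $\succsim$ equals $\succsim_H$.
\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem[Asheim et~al.(2007)]{asheim2007}
G.~B. Asheim, T.~Mitra and B.~Tungodden.
A new equity condition for infinite utility streams and the possibility of being Paretian.
In J.~Roemer and K.~Suzumura, editors, \emph{Intergenerational Equity and Sustainability}. Palgrave Macmillan, 2007.

\bibitem[Asheim et~al.(2010)]{asheim2010}
G.~B. Asheim, C.~d'Aspremont and K.~Banerjee.
Generalized time-invariant overtaking.
\emph{Journal of Mathematical Economics}, 46:519--533, 2010.

\bibitem[Askell(2018)]{askell2018}
A.~Askell.
\emph{Pareto Principles in Infinite Ethics}.
PhD thesis, New York University, 2018.

\bibitem[Basu and Mitra(2003)]{basu2003}
K.~Basu and T.~Mitra.
Aggregating infinite utility streams with intergenerational equity: the impossibility of being Paretian.
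\emph{Econometrica}, 71:1557--1563, 2003.

\bibitem[Diamond(1965)]{diamond1965}
P.~A. Diamond.
The evaluation of infinite utility streams.
\emph{Econometrica}, 33:170--177, 1965.

\bibitem[Dixmier(1966)]{dixmier1966}
J.~Dixmier.
Existence de traces non normales.
\emph{C. R. Acad. Sci. Paris}, 262:A1107--A1108, 1966.

\bibitem[Dubey and Laguzzi(2020a)]{dubey2020a}
R.~S. Dubey and G.~Laguzzi.
Social welfare relations and irregular sets.
arXiv:2004.10843, 2020a.

\bibitem[Dubey and Laguzzi(2020b)]{dubey2020b}
R.~S. Dubey and G.~Laguzzi.
Equitable preference relations on infinite utility streams.
arXiv:2012.06481, 2020b.

\bibitem[Dubey and Laguzzi(2026)]{dubey2026}
R.~S. Dubey and G.~Laguzzi.
On the construction and representation of social welfare orders satisfying consequentialist equity axioms.
arXiv:2606.23428, 2026.

\bibitem[Fatalini and Serafin(2026)]{fatalini2026}
A.~Fatalini and L.~Serafin.
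There can be equitable social welfare orders but no fair voting system.
arXiv:2610.28269, 2026.

\bibitem[Fleurbaey and Michel(2003)]{fleurbaey2003}
M.~Fleurbaey and P.~Michel.
Intertemporal equity and the extension of the Ramsey criterion.
\emph{Journal of Mathematical Economics}, 39:777--802, 2003.

\bibitem[Fleurbaey and Tungodden(2010)]{fleurbaey2010}
M.~Fleurbaey and B.~Tungodden.
The tyranny of non-aggregation versus the tyranny of aggregation in social choices: a real dilemma.
\emph{Economic Theory}, 44:399--414, 2010.

\bibitem[Goodman and Lederman(2024)]{goodman2024}
J.~Goodman and H.~Lederman.
Maximal social welfare relations on infinite populations satisfying permutation invariance.
arXiv:2408.05851, version of November 2024.

\bibitem[Hammond(1976)]{hammond1976}
P.~J. Hammond.
Equity, Arrow's conditions, and Rawls' difference principle.
\emph{Econometrica}, 44:793--804, 1976.

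\bibitem[Jech(2003)]{jech2003}
T.~Jech.
\emph{Set Theory}. Third edition, Springer, 2003.

\bibitem[Kalton and Sukochev(2008)]{kalton2008}
N.~J. Kalton and F.~A. Sukochev.
Symmetric norms and spaces of operators.
\emph{Journal f\"ur die reine und angewandte Mathematik}, 621:81--121, 2008.

\bibitem[Kechris(1995)]{kechris1995}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[Lauwers(2010)]{lauwers2010}
L.~Lauwers.
Ordering infinite utility streams comes at the cost of a non-Ramsey set.
\emph{Journal of Mathematical Economics}, 46:32--37, 2010.

\bibitem[Lauwers and Vallentyne(2004)]{lauwers2004}
L.~Lauwers and P.~Vallentyne.
Infinite utilitarianism: more is always better.
\emph{Economics and Philosophy}, 20:307--330, 2004.

\bibitem[Pincus(1974)]{pincus1974}
D.~Pincus.
The strength of the Hahn--Banach theorem.
In \emph{Victoria Symposium on Nonstandard Analysis}, Lecture Notes in Mathematics 369. Springer, 1974.

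\bibitem[Serafin(2024)]{serafin2024}
L.~Serafin.
On strongly-equitable social welfare orders without the axiom of choice.
arXiv:2406.08684, 2024.

\bibitem[Shelah(1984)]{shelah1984}
S.~Shelah.
Can you take Solovay's inaccessible away?
\emph{Israel Journal of Mathematics}, 48:1--47, 1984.

\bibitem[Svensson(1980)]{svensson1980}
L.-G. Svensson.
Equity among generations.
\emph{Econometrica}, 48:1251--1256, 1980.

\bibitem[Zame(2007)]{zame2007}
W.~R. Zame.
Can intergenerational equity be operationalized?
\emph{Theoretical Economics}, 2:187--202, 2007.

\end{thebibliography}}

\end{document}
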